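\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CV}{{\mathcal V}}
\newcommand{\one}{{\bf 1}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\GW}{{\sf GW}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Bethe Vacua and the $N^{3/2}$ Law in the Equivariant ADHM Theory of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
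The rank $r$ ADHM series of a curve, or equivalently the degree $r$ stable pair series of a local curve, is studied for large $r$ and arbitrary positive equivariant parameters. No Calabi-Yau condition is imposed. For normal bundles with nonnegative degrees of even sum, the logarithm of its absolute value at almost every point of the unit circle is an explicit multiple of $r^{3/2}$, up to $O(r\log r)$. This proves the cohomological limit of the formula of Benini, Hristov and Zaffaroni for the twisted index of M2-branes. The proof bounds every Bethe vacuum, exhibits one which attains the bounds, and excludes cancellations. It rests on a closed formula with positive terms for the level $(1,0)$ cap of Bryan and Pandharipande.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{intro}

Fix a smooth complex projective curve $X$ of genus $g$ and line bundles $L_1,L_2$ on $X$ of degrees $k_1,k_2$. The torus ${\bf T}=(\IC^\times)^2$ scales the fibers of $L_1\oplus L_2$ with weights $t_1,t_2$. Let $P_{n,r}\in\IQ(t_1,t_2)$ be the residual stable pair invariant of the total space with curve class $r[X]$ and Euler characteristic $n$, and set
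\[
Z_r(q)=\sum_{n\in\IZ}P_{n,r}\,q^n .
\]
The following facts about this series are known.
\begin{itemize}
\item It is the generating function of rank $r$ ADHM invariants with twisting data $(L_1^{-1},L_2^{-1})$ in the asymptotic chamber \cite{modADHM}. For $L_1\otimes L_2\simeq K_X$ and $t_1+t_2=0$, Chuang, Diaconescu and Pan \cite{CDP} determined the wallcrossing of these invariants. They deduced that $Z_r$ is a Laurent polynomial if $g\geq 1$, and matched their result with the black hole halo formula of Denef and Moore \cite{DM}.
\item It is a rational function of $q$. Under $-q=e^{\ii u}$ it agrees with the local Gromov-Witten series, which is computed by a Frobenius algebra \cite{BP,OP,MPT}.
\item It is a sum over solutions of a system of Bethe equations, one for each partition of $r$ \cite{Sch}; see also \cite{AO}. These solutions are called vacua.
\item For $t_1+t_2=0$ the summands are explicit products over hooks \cite[Sect. 7]{BP}. In the setting of \cite{CDP} with $g\geq 1$ this gives $|Z_r(q)|\leq C^r$ for $|q|=1$.
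\end{itemize}

For general weights much faster growth is expected. The K-theoretic version of $Z_r$ \cite{NO} is interpreted in physics as the twisted index of $N=r$ M2-branes on $X\times S^1$. Benini, Hristov and Zaffaroni \cite{BHZ} argued that its logarithm is an explicit multiple of $N^{3/2}$, and recovered from it the entropy of black holes in $AdS_4$. The ADHM form of this computation is due to Hosseini and Mekareeya \cite{HM}, and the extension to all genera is given in \cite{BZ}. These works, and later refinements such as \cite{BHR,Hong}, evaluate a single vacuum. To obtain the index itself one has to show that none of the other vacua is larger, and that the vacua do not cancel.

The goal of this paper is to settle both points for the cohomological series $Z_r$, for arbitrary positive $t_1,t_2$.

\subsection{Asymptotic formula}
Let $t_1,t_2>0$. By homogeneity a common rescaling of the weights changes $\log|Z_r|$ by $O(r)$, so we normalize
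\[
t_1=b^{-1},\qquad t_2=b,\qquad b>0 .
\]
For $0<u<2\pi$ and $r\geq 3$ set
\[
\sigma_1(u)=\frac{\sqrt2}{3}\sqrt{\frac{t_2}{t_1}\,u(2\pi-u)},\qquad
\sigma_2(u)=\frac{\sqrt2}{3}\sqrt{\frac{t_1}{t_2}\,u(2\pi-u)},
\]
\[
\eta=\min_{1\leq n\leq r}|\sin(nu/2)|,\qquad \Lambda=\log(r/\eta).
\]
Since $Z_r$ may have poles at roots of unity, we always assume $\eta>0$. If $u/2\pi$ is irrational and not a Liouville number, which is the case for almost every $u$, then $\Lambda=O(\log r)$.

Implied constants depend only on $g,k_1,k_2,b$. In part $(ii)$ of the next two theorems they depend in addition on a compact subinterval of $(0,2\pi)$ containing $u$.

\begin{theo}\label{mainthm}
Let $\sigma=k_1\sigma_1+k_2\sigma_2$.

$(i)$ If $k_1,k_2\geq 0$, then $\log|Z_r(-e^{\ii u})|\leq \sigma(u)\,r^{3/2}+O(r\Lambda)$.

$(ii)$ If $k_1+k_2$ is even, then $\log|Z_r(-e^{\ii u})|\geq \sigma(u)\,r^{3/2}-O(r\Lambda)$.

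\noindent In particular, if both conditions hold, then for every genus and almost every $u$
\be\label{eq:main}
\log|Z_r(-e^{\ii u})|=\frac{\sqrt2}{3}\,\sqrt{u(2\pi-u)}\;\frac{k_1t_2+k_2t_1}{\sqrt{t_1t_2}}\;r^{3/2}+O_u(r\log r).
\ee
\end{theo}

As recalled in section (\ref{reviewsect}), up to a factor of modulus one $Z_r(-e^{\ii u})$ equals
\be\label{eq:vacuasum}
\sum_\psi H(\psi)^{g-1}S_1(\psi)^{k_1}S_2(\psi)^{k_2}.
\ee
Here $\psi$ runs over the vacua, and $H,S_1,S_2$ are the eigenvalues of the operators which raise $g,k_1,k_2$ by one. Theorem (\ref{mainthm}) follows from the next statement.

\begin{theo}\label{vacuathm}
$(i)$ For every vacuum $\psi$ the three eigenvalues are real, $H(\psi)\geq 1$, $S_1(\psi)S_2(\psi)>0$, and
\[
\log H(\psi)=O(r\Lambda),\qquad -O(r\Lambda)\leq\log|S_a(\psi)|\leq\sigma_a(u)\,r^{3/2}+O(r\Lambda),\quad a=1,2 .
\]

$(ii)$ There is a vacuum $\psi_0$ such that $\log|S_a(\psi_0)|=\sigma_a(u)\,r^{3/2}+O(r\Lambda)$ for both $a=1$ and $a=2$.
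\end{theo}

The operator with eigenvalues $S_1(\psi)$ is multiplication by the level $(1,0)$ cap, that is, by the relative theory of $\CO(1)\oplus\CO$ over $\IP^1$. In \cite{BP} this cap is determined implicitly, as an inverse in the Frobenius algebra. The main geometric step below is its evaluation. Write relative invariants as polynomials in $p_1,p_2,\ldots$, as in section (\ref{reviewsect}), and set
\[
B_n=2b\sin(nu/2).
\]

\begin{theo}\label{capthm}
The level $(1,0)$ cap of degree $r$ is the coefficient of $w_1\cdots w_r$ in
\be\label{eq:capformula}
\begin{aligned}
\int_{0<T_1<\cdots<T_r}dT\ & e^{-(T_1+\cdots+T_r)}\,
\prod_{j=1}^r\exp\Big(\sum_{n\geq1}\frac{B_n}{n}\,p_nw_j^n\Big)\\
&\times\prod_{j<l}\exp\Big(\sum_{n\geq 1}\frac{B_n^2}{n}\big(1-e^{-n(T_l-T_j)}\big)\frac{w_j^n}{w_l^n}\Big).
\end{aligned}
\ee
\end{theo}

Theorem (\ref{capthm}) is proven in section (\ref{capsect}), and theorems (\ref{mainthm}), (\ref{vacuathm}) in section (\ref{asymptsect}). The growth of the individual ADHM invariants is obtained as a consequence.

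\begin{coro}\label{coeffcor}
If $k_1,k_2\geq0$ and $k_1+k_2$ is even, then
\[
\max_{n\leq r^{10}}\log|P_{n,r}|=\frac{\pi\sqrt2}{3}\,\frac{k_1t_2+k_2t_1}{\sqrt{t_1t_2}}\;r^{3/2}+O(r\log r).
\]
\end{coro}

Section (\ref{applsect}) contains the proof, and the comparison of \eqref{eq:main} with \cite{BHZ}. Note that the K-theoretic formula of \cite{BHZ} is not proven here at general values of its four parameters. Note also that when only one of the two conditions of theorem (\ref{mainthm}) holds, only the corresponding inequality is obtained.

Two ideas are taken from earlier work. The inverse of a cap is found by reversing a circle action, as in Seidel's construction of invertible elements in quantum cohomology \cite{Sei}. Curves of degree one over a rational curve in the fiber are counted by a vertex operator, as in the work of Maulik and Oblomkov \cite{MO}; the evaluation needed here is due to Bousseau \cite{Bou}.

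\section{Frobenius Algebras for Local Curves}\label{frobsect}

This section fixes a real form of the Frobenius algebra of \cite{BP} and shows that its structure constants are negligible on the scale $\exp(r^{3/2})$.

\subsection{Brief review of Bryan-Pandharipande theory}\label{reviewsect}
Let $\CF=\IR[p_1,p_2,\ldots]=\bigoplus_r\CF_r$, where $p_n$ has degree $n$. It carries the positive definite scalar product
\[
\la p_\lambda,p_\mu\ra=\delta_{\lambda\mu}\,{\mathfrak z}(\lambda),\qquad {\mathfrak z}(\lambda)=|{\rm Aut}(\lambda)|\prod_j\lambda_j ,
\]
for which the adjoint of $p_n$ is $n\,\partial/\partial p_n$. On the complexification $\la\ ,\ \ra$ is extended bilinearly, and $\|\ \|$ is the Hermitian norm. Note that $1\leq{\mathfrak z}(\lambda)\leq r!$ and $\dim\CF_r\leq 2^r$.

Let $\GW(g|k_1,k_2)_{\lambda^1\ldots\lambda^m}$ be the relative series of \cite[Sect. 3.2]{BP}. Domains may be disconnected, but no connected component is contracted. A genus $h$ map with $\ell$ contact points is weighted by $u^{2h-2+\ell+d}$, where $d$ is the degree of the log anticanonical class of the threefold. We record these series as tensors
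\[
\sum\GW(g|k_1,k_2)_{\lambda^1\ldots\lambda^m}\;p_{\lambda^1}\otimes\cdots\otimes p_{\lambda^m}.
\]
Since $t_1t_2=1$, the gluing formula of \cite[Sect. 3.3]{BP} is contraction with $\la\ ,\ \ra$. The following results are contained in \cite[Sect. 4--6]{BP}.
\begin{itemize}
\item The level $(0,0)$ pair of pants defines a commutative Frobenius product $\ast$ on $\CF_r$ with unit $\one=p_1^r/r!$. Its structure constants are series in $u$ with real coefficients, and are rational functions of $e^{\ii u}$.
\item The level $(-1,0)$ cap is the degree $r$ part $c_r$ of
\be\label{eq:CYcap}
c=\exp\Big(\sum_{n\geq1}\frac{(-1)^{n-1}}{nB_n}\,p_n\Big),
\ee
and the level $(1,0)$ cap is its inverse $c_r^{-1}$ for $\ast$. The level $(0,-1)$ cap $\tilde c_r$ is obtained from $c_r$ by $b\mapsto b^{-1}$. This substitution leaves $\ast$ unchanged.
\end{itemize}
By \cite{OP,MPT} the relative stable pair theory gives the same algebra for $-q=e^{\ii u}$, with the Nakajima classes corresponding to constant multiples of the $p_\lambda$. In particular, for $d=r(2-2g+k_1+k_2)$,
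\be\label{eq:GWPT}
(-q)^{-d/2}Z_r(q)=(-\ii)^{d}\,\GW_r(g|k_1,k_2).
\ee

Set $\epsilon=t_1+t_2$. The integrand of $\GW(0|0,0)_{\lambda\mu\nu}$ is a symmetric polynomial in $t_1,t_2$, divided by one factor $t_1t_2$ for each connected component of the domain. The result is homogeneous of degree $r-\ell(\lambda)-\ell(\mu)-\ell(\nu)$, and the number of components is at most each of the three lengths. Therefore the structure constants are polynomials in $\epsilon$ of degree at most $r$, and $\ast$ is defined for all $\epsilon\in\IC$. For $\epsilon=0$, Mumford's relation reduces them to Hurwitz numbers. The primitive idempotents are then $(\dim\lambda/r!)\,s_\lambda$, where $s_\lambda$ is the Schur function.

Suppose that $u,\epsilon$ are real and $\ast$ is regular at $u$. The multiplication operators are then symmetric and commute. Hence there is an orthonormal basis of common eigenvectors $\psi$, which we call vacua. They satisfy
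\be\label{eq:eigen}
x\ast\psi=\frac{\la\psi,x\ra}{\la\psi,\one\ra}\,\psi,
\ee
where $\la\psi,\one\ra\neq0$ since $\one$ is a cyclic vector. The gluing formula shows that $\GW_r(g|k_1,k_2)$ equals \eqref{eq:vacuasum} with
\be\label{eq:HS}
H(\psi)=\la\psi,\one\ra^{-2},\qquad
S_1(\psi)=\frac{\la\psi,\one\ra}{\la\psi,c_r\ra}=\frac{\la\psi,c_r^{-1}\ra}{\la\psi,\one\ra},
\ee
and with $S_2$ defined in the same way by $\tilde c_r$.

\subsection{Bethe roots}
Consider stable pairs on $\IP^1\times\IC^2$ relative to two fibers. The derived restriction of the universal sheaf to a third fiber pushes forward to a K-theory class of rank $r$ on the moduli space. For a polynomial $f$, insert the sum of the values of $f$ on its Chern roots, and let $X_f$ be the resulting operator on $\CF_r\otimes\IC$. It has the following properties.
\begin{itemize}
\item By the degeneration formula $X_f$ is a multiplication operator. It is therefore normal when $u,\epsilon$ are real.
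\item The evaluation maps to the Hilbert scheme of $\IC^2$ are proper, so the matrix entries of $X_f$ are symmetric polynomials in $t_1,t_2$. Thus they are polynomials in $\epsilon$, of degree at most $\deg f+r$. They are rational in $q$ by \cite{PP}. At $q=0$, $X_f$ is the cup product with the corresponding tautological class.
\item The eigenvalues of $X_f$ are $\sum_jf(s^\lambda_j)$, for $\lambda$ a partition of $r$. Here $s^\lambda\in\IQ(t_1,t_2)[[q]]^r$ is a solution of the Bethe equations
\be\label{eq:Bethe}
-q=\frac{s_j}{s_j-\epsilon}\prod_{l\neq j}\varphi(s_l-s_j),\qquad
\varphi(x)=\frac{(x-t_1)(x-t_2)(x+\epsilon)}{(x+t_2)(x+t_1)(x-\epsilon)},
\ee
for which no numerator or denominator vanishes. This is the main theorem of \cite{Sch} applied to $g=1$, $k_1=k_2=0$, where it computes the traces of all powers of $X_f$.
\end{itemize}

Let $\Omega$ be the union of the closed discs of radius $1/10$ about the points $\ii m$, where $m\in\IZ$ and $|m|\leq r$.

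\begin{lemm}\label{rootlemma}
Suppose $e^{\ii u}$ is transcendental. There is an absolute constant $a_0>0$ such that for real $\epsilon$ with $|\epsilon|\leq\delta_0:=a_0\eta r^{-3}$,
\[
\|X_f\|\leq r\,\sup_\Omega|f|.
\]
For $\epsilon=0$ the joint eigenvalues of the operators $X_f$ are $\sum_mn_m(\lambda)f(\ii m)$, where $n_m(\lambda)$ is the number of boxes of $\lambda$ of content $m$.
\end{lemm}

{\it Proof.} For $(\epsilon,q)$ in a Zariski open set, the solutions $s^\lambda$ specialize to complex solutions of \eqref{eq:Bethe} with nonzero factors. By continuity and normality, it suffices to show that such a solution lies in $\Omega^r$ whenever $|\epsilon|\leq2\delta_0$ and $|(-q)^n-1|\geq\eta$ for $1\leq n\leq r$.

Set $d=1/(10r)$, and join two indices $j,l$ if $s_l-s_j$ is within $d$ of $\{0,\pm\ii\}$. The weights $t_1,t_2$ are within $O(|\epsilon|)$ of $\pm\ii$. Hence $\varphi(s_l-s_j)=1+O(|\epsilon|/d)$ if $j,l$ are not joined. Suppose that a connected component with $n$ vertices contains no index with $|s_j|\leq d$, and multiply the equations \eqref{eq:Bethe} over this component. The internal factors cancel because $\varphi(x)\varphi(-x)=1$. We obtain
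\[
(-q)^n=1+O(r^2|\epsilon|/d),
\]
which is impossible if $a_0$ is small. So every component contains a root within $d$ of zero, and every root is within $rd$ of some $\ii m$ with $|m|\leq r$.

As $\epsilon\to0$ the same argument applies with $d$ arbitrarily small. Hence at $\epsilon=0$ the eigenvalues of $X_f$ lie in a finite set independent of $q$. By rationality they agree with their values at $q=0$, which are as stated.

\hfill$\Box$

\subsection{A bound for the structure constants}

\begin{prop}\label{pantsprop}
The product $\ast$ is regular at every $u\in(0,2\pi)$ with $\eta>0$, and every vacuum satisfies
\[
e^{-O(r\Lambda)}\leq|\la\psi,\one\ra|\leq1 .
\]
\end{prop}

{\it Proof.} The upper bound holds since $\|\one\|\leq1$. By \eqref{eq:eigen} we have $\psi\ast\psi=\psi/\la\psi,\one\ra$, so it suffices to prove
\be\label{eq:productbound}
\|x\ast y\|\leq e^{O(r\Lambda)}\|x\|\,\|y\|.
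\ee
We may assume that $e^{\ii u}$ is transcendental. Regularity and \eqref{eq:productbound} at the remaining points then follow by density. The plan is to prove the bound on a small complex disc about $\epsilon=0$ and to extrapolate.

For $|m|\leq r$ let $f_m(s)$ be the Taylor polynomial of degree $60r$ of $(\sin\pi x)/(\pi x)$, evaluated at $x=-\ii s-m$. On $\Omega$ the truncation error is at most $2^{-60r}$, and $|f_m|\leq2$. For each partition $\lambda$ of $r$ set
\[
Y_\lambda(\epsilon)=\sum_{|m|\leq r}\big(X_{f_m}-n_m(\lambda)\big)^2 .
\]
A partition is determined by the numbers $n_m$. By lemma (\ref{rootlemma}), the normal operator $Y_\lambda(0)$ therefore has one simple eigenvalue of modulus at most $1/10$, and all its other eigenvalues have modulus at least $9/10$.

The operator $Y_\lambda$ is a polynomial in $\epsilon$ of degree $O(r)$, and it has norm $O(r^3)$ on $[-\delta_0,\delta_0]$. A polynomial of degree $D$ which is bounded by $M$ on $[-1,1]$ is bounded by $Me^{D|z|}$ at $z\in\IC$ (Bernstein). Hence $\|Y_\lambda\|=O(r^3)$ on the complex disc $|\epsilon|\leq\delta_0/r$. By the Schwarz lemma,
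\[
\|Y_\lambda(\epsilon)-Y_\lambda(0)\|\leq1/10\qquad\text{for}\quad|\epsilon|\leq\delta:=a_1\delta_0r^{-4},
\]
with $a_1>0$ absolute. On this disc the Riesz projector $\Pi_\lambda(\epsilon)$ of $Y_\lambda(\epsilon)$ along the circle of radius $1/2$ is holomorphic, has rank one, and has norm at most $2$.

Each $\Pi_\lambda$ is a multiplication operator. Thus the vectors $e_\lambda=\Pi_\lambda\one$ are primitive idempotents of norm at most $2$. They are distinct at $\epsilon=0$, hence on the whole disc. It follows that
\be\label{eq:idemp}
x\ast y=\sum_\lambda\frac{\la x,e_\lambda\ra\la y,e_\lambda\ra}{E_\lambda^2}\,e_\lambda,\qquad E_\lambda=\la e_\lambda,\one\ra=\la e_\lambda,e_\lambda\ra .
\ee
The holomorphic function $E_\lambda$ has no zeros, because the form is nondegenerate, and $|E_\lambda|\leq2$. So $\log(2/|E_\lambda|)$ is a nonnegative harmonic function. Its value at the origin is at most $\log(2\,r!^2)$. By Harnack's inequality it is $O(r\log r)$ for $|\epsilon|\leq\delta/2$, and \eqref{eq:idemp} bounds $\ast$ by $e^{O(r\log r)}$ on this smaller disc.

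Finally, $\ast$ is a polynomial of degree at most $r$ in $\epsilon$. Passing to $\epsilon=b+b^{-1}$ therefore costs a factor of at most $(2\epsilon/\delta)^r=e^{O(r\Lambda)}$.

\hfill$\Box$

\section{The Level $(1,0)$ Cap}\label{capsect}

In this section we prove theorem (\ref{capthm}). All identities are derived for formal series in $u$, and then hold for real $u$ with $\eta>0$ by analytic continuation.

\subsection{Vertex operators}
Define
\[
V(w)=\exp\Big(\sum_{n\geq1}\frac{B_n}{n}p_nw^n\Big)\exp\Big(\sum_{n\geq1}B_nw^{-n}\frac{\partial}{\partial p_n}\Big)=\sum_{m\in\IZ}V_mw^m ,
\]
so that $V_m$ raises the degree by $m$. The second exponential translates $p_n$ by $B_nw^{-n}$, which multiplies the series \eqref{eq:CYcap} by $1+w^{-1}$. Hence, for $f\in\CF$,
\be\label{eq:Whittaker}
V(w)(c\,f)=(1+w^{-1})\,c\;V(w)f .
\ee
Juxtaposition always denotes the ordinary product of polynomials.

Let $\CF'$ be a second copy of $\CF$. Define $c'$ and $V'(w)$ on it by replacing $b$ with $b'=-\ii b$, and let $L'$ be its degree operator. Let $\CV$ be the coefficient of $w^0$ in $V(w)V'(w)$, acting on $\CF\otimes\CF'$.

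\subsection{Threefolds with fiber $\IP^1\times\IC$}
Let ${\bf T}$ act on $\IP^1\times\IC$ with tangent weights $(t_1,t_2)$ at the fixed point $0$, and $(-t_1,t_2)$ at the fixed point $\infty$. Consider the threefolds $\Sigma\times\IC$, where $\Sigma$ is a ruled surface over $\IP^1$ with the fiberwise action, relative to some of their fibers. Their residual invariants are equivariant invariants of the projective surface $\Sigma$, with the Hodge insertion
\[
t_2^{-1}\sum_{j=0}^h(-1)^j\lambda_j\,t_2^{h-j}
\]
for each connected component of genus $h$. Let $C_0$ be a section of $\Sigma$ of minimal self-intersection and $F$ a fiber. The class $rC_0+aF$ is weighted by $Q^a$, and powers of $u$ are assigned as before.

As relative conditions we use the classes $b\,[0]$ and $b'[\infty]$ in $H^2_{\bf T}(\IP^1)$. They form an orthonormal basis for the residue pairing of $\IP^1\times\IC$, and are recorded by the variables $p_n$ and $p'_n$ respectively. By the degeneration formula \cite{Li}, the degree $r$ part $\CB$ of $\CF\otimes\CF'$ becomes a commutative Frobenius algebra over $\IC((u))[[Q]]$. Modulo $Q$ all curves localize to the two fixed sections. Thus $\CB/Q\CB$ is the direct product of the algebras $\CF_{r-j}\otimes\CF'_j$, where $\CF'$ carries the local theory with weights $(-t_1,t_2)$. In the present normalization the level $(-1,0)$ cap of that theory is $c'$.

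\begin{lemm}\label{geomlemma}
$(i)$ The identity $c_r\ast c'_r=Q^r\,\one_\CB$ holds in $\CB$.

$(ii)$ The operator $D=-t_1L'+t_2^{-1}Q\,\CV$ is multiplication by an element of $\CB$.
\end{lemm}

{\it Proof.} Take either $\Sigma={\mathbb F}_1$ relative to one fiber, or $\Sigma=\IP^1\times\IP^1$ relative to two fibers. In both cases, connected genus $h$ maps to $\Sigma$ of class $eC_0+aF$ with $\ell$ contact points form a proper moduli space of virtual dimension
\[
h-1+2a+\ell .
\]
The relative conditions have total degree $\ell$, and the Hodge classes have degree at most $h$. Hence the integrals vanish unless $a=0$.

For ${\mathbb F}_1$ this leaves only covers of the $(-1)$-section. So the cap is $c_r$ if this section passes through $0$, and $c'_r$ if it passes through $\infty$. These two surfaces glue to the trivial bundle, whose horizontal section degenerates to $C_0$ on one side and $C_0+F$ on the other. This proves $(i)$.

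For $\IP^1\times\IP^1$ add a marked point, and insert the class of a point on the section $\infty$. By the degeneration formula the resulting operator is a multiplication operator. Components without the marked point have $a=0$, and together they give the identity. The insertion raises the virtual dimension by one and the degree of the integrand by two, so the marked component has $a\leq1$.

If $a=0$, the divisor equation gives $-t_1L'$. If $a=1$, only $t_2^{-1}(-1)^h\lambda_h$ contributes, and the integral is a nonequivariant number $N_h$. Its insertions are $(-1)^h\lambda_h$ and point classes at the marked point and at all contact points. For labelled contact points of orders $n_1,\ldots,n_\ell$, Bousseau \cite[Sect. 4]{Bou} proves that
\[
\sum_{h\geq0}N_h\,u^{2h+\ell}=\prod_{j=1}^\ell\frac{2\sin(n_ju/2)}{n_j}.
\]
The power of $u$ is the one required by our convention. Each contact point carries a further factor $b$ or $b'$. Dividing by automorphisms and summing over the contact orders on both fibers gives the two exponentials in each of $V(w)$ and $V'(w)$. The total orders on the two fibers are equal, which selects the coefficient of $w^0$. This proves $(ii)$.

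\hfill$\Box$

\subsection{Spectral projection}
Let $\Pi_0$ be the projection of $\CB$ onto $\CF_r=\ker L'$. Set $R(z)=(z+t_1L')^{-1}$ and
\be\label{eq:projector}
\Pi=\mathop{\rm Res}_{z=0}\ \sum_{n\geq0}(Q/t_2)^n\,R(z)\big(\CV R(z)\big)^n .
\ee
This is the spectral projector of $D$ for the eigenvalues which vanish at $Q=0$. By lemma (\ref{geomlemma}) it is multiplication by an idempotent. Moreover $\Pi\equiv\Pi_0$ modulo $Q$, so the algebra $\Pi\CB$ reduces modulo $Q$ to $(\CF_r,\ast)$.

\begin{coro}\label{Vcor}
The restriction of $V_0$ to $\CF_r$ is a multiplication operator.
\end{coro}

{\it Proof.} Since $L'\Pi_0=\Pi_0L'=0$, we have $\Pi D\Pi=t_2^{-1}Q\,\Pi_0\CV\Pi_0+O(Q^2)$. The left hand side is a multiplication operator, and $\Pi_0\CV\Pi_0=V_0$.

\hfill$\Box$

{\it Proof of Theorem (\ref{capthm}).}
Let $\CB_j\subset\CB$ be spanned by the vectors $f\,c'_m$ with $m\geq r-j$, where $f$ is a monomial of total degree $r-m$. This subspace is preserved by $L'$, whose eigenvalues on it are at least $r-j$. Equation \eqref{eq:Whittaker} for $V'$ and $c'$ shows that $\CV\CB_j\subset\CB_{j+1}$.

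Apply \eqref{eq:projector} to $c'_r\in\CB_0$. The terms with $n<r$ have no pole at $z=0$. For $n=r$ only the leftmost resolvent has a pole. Using $t_1t_2=1$ we obtain
\[
\Pi c'_r=Q^rv+O(Q^{r+1}),\qquad v=\Pi_0\big(\CV L'^{-1}\big)^r c'_r .
\]
Lemma (\ref{geomlemma}) gives $\Pi c_r\ast\Pi c'_r=Q^r\,\Pi\one_\CB$. The coefficient of $Q^r$ reads $c_r\ast v=\one$, so $v=c_r^{-1}$.

It remains to evaluate $v$. Write each $L'^{-1}$ as $\int_0^\infty e^{-\tau L'}d\tau$. Move the exponentials to the left by means of $V'(w)e^{-\tau L'}=e^{-\tau L'}V'(e^\tau w)$, until they are absorbed by $\Pi_0$. Then $v$ is the constant term in $w_1,\ldots,w_r$ of
\[
\int_{0<T_1<\cdots<T_r}dT\ \big(V(w_r)\cdots V(w_1)1\big)\cdot\big(V'(e^{T_r}w_r)\cdots V'(e^{T_1}w_1)\,c'_r\big)\big|_{p'=0}.
\]
Normal ordering shows that the first factor is
\[
\prod_{j<l}\exp\Big(\sum_n\frac{B_n^2}{n}\frac{w_j^n}{w_l^n}\Big)\prod_j\exp\Big(\sum_n\frac{B_n}{n}p_nw_j^n\Big).
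\]
In the second factor $B_n^2$ is replaced by $-B_n^2$, and $w_j$ by $e^{T_j}w_j$. Its annihilation operators take $c'_r$ to the degree $r$ part of $\prod_j(1+e^{-T_j}w_j^{-1})$, which is $\prod_je^{-T_j}w_j^{-1}$. Multiplying the two factors gives \eqref{eq:capformula}.

\hfill$\Box$

As a check, take $r=2$ and $x=p_2/2$. The degree two product of \cite{BP} is $x\ast x=\one-\epsilon\tan(u/2)\,x$. Formula \eqref{eq:capformula} gives $B_1^2\big((1+B_1^2/4)\one+B_2x/4\big)$, and this is indeed the inverse of $c_2=B_1^{-2}\one-B_2^{-1}x$.

\section{Asymptotic Formulas}\label{asymptsect}

Both estimates below are governed by the Fourier series
\be\label{eq:K}
K=\sum_{n\geq1}\frac{B_n^2}{n^2}=\frac{b^2\,u(2\pi-u)}{2},\qquad\text{so that}\qquad\sigma_1(u)=\frac23\sqrt K .
\ee

\subsection{The upper bound}

\begin{prop}\label{upperprop}
Uniformly in $u$, we have $\log\|c_r^{-1}\|\leq\frac23\sqrt K\,r^{3/2}+O(r\log r)$.
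\end{prop}

{\it Proof.} Write $c_r^{-1}=\sum_\lambda v_\lambda p_\lambda$. After the isometry $p_n\mapsto{\rm sign}(B_n)\,p_n$, the integrand of \eqref{eq:capformula} is a series in $p$ and $w$ with nonnegative coefficients. At positive values of the variables, the sum of any of its terms is at most the whole series. Choose
\[
w_j=e^{\delta j},\qquad p_n=y^n,\qquad y=\tfrac12e^{-\delta r},\qquad\delta=\sqrt{K/r}.
\]
Since $yw_j\leq1/2$, the first product in \eqref{eq:capformula} is at most $2^{2br}$. Put
\be\label{eq:U}
U(x)=\sum_{n\geq1}\frac{B_n^2}{n}e^{-n|x|},\qquad x_j=T_j+\delta j .
\ee
The logarithm of the second product is $\sum_{j<l}\big(U(\delta(l-j))-U(x_l-x_j)\big)$. As $U$ decreases on $(0,\infty)$ and has integral $K$ there, $\sum_{j<l}U(\delta(l-j))\leq rK/\delta$. Dividing by $y^rw_1\cdots w_r$ we find
\[
\sum_\lambda|v_\lambda|\leq2^{(2b+1)r}\,e^{\delta r^2+rK/\delta}\int_{[0,\infty)^r}\exp\Big(-\sum_jx_j-\sum_{j<l}U(x_l-x_j)\Big)dx .
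\]
Here $\delta r^2+rK/\delta=2\sqrt K\,r^{3/2}$. By lemma (\ref{energylemma}) the integral is at most $\exp(-\frac43\sqrt K\,r^{3/2}+O(r\log r))$. The claim follows from $\|c_r^{-1}\|\leq\sqrt{r!}\,\sum_\lambda|v_\lambda|$.

\hfill$\Box$

\subsection{The dominant vacuum}
Throughout this subsection $u$ lies in a fixed compact subinterval of $(0,2\pi)$.

\begin{lemm}\label{normlemma}
If $x,y\in\CF$ are homogeneous of degrees at most $j$, then for all $m$
\[
|\la x,V_my\ra|\leq e^{2\sqrt{Kj}}\,\|x\|\,\|y\| .
\]
\end{lemm}

{\it Proof.} Let $\alpha_n=n\,\partial/\partial p_n$ and $A=\sum_nB_n\alpha_n/n$. The matrix element is either zero or equal to $\la e^Ax,e^Ay\ra$. The degree operator is $\sum_np_n\alpha_n$, so $\sum_n\|\alpha_nz\|^2\leq j\|z\|^2$ for $z$ of degree at most $j$. By the Cauchy-Schwarz inequality $A$ has norm at most $\sqrt{Kj}$ on such vectors.

\hfill$\Box$

Write $\exp(\sum_nB_np_nw^n/n)=\sum_kh_kw^k$, so that $V_0=\sum_kh_kh_k^\dagger$. In the orthonormal basis
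\be\label{eq:basis}
{\mathfrak z}(\lambda)^{-1/2}\prod_j{\rm sign}(B_{\lambda_j})\,p_{\lambda_j}
\ee
every summand has nonnegative entries. On $\CF_m$ with $m\leq r$, the summand $k=m$ has strictly positive entries. By the Perron-Frobenius theorem the largest eigenvalue $\nu_m$ of $V_0$ on $\CF_m$ is then simple, with a positive eigenvector.

Let $\psi_0$ be this eigenvector for $m=r$, normalized to have length one. It is a vacuum by corollary (\ref{Vcor}). Replacing $b$ by $b^{-1}$ leaves both $\ast$ and the basis \eqref{eq:basis} unchanged. So $\psi_0$ is a positive eigenvector of the corresponding operator as well, and the same vacuum is obtained for $b$ and $b^{-1}$.

\begin{lemm}\label{PFlemma}
We have $\log\nu_r\geq2\sqrt{Kr}-O(\log r)$.
\end{lemm}

{\it Proof.} The entries of $V_0$ in the basis \eqref{eq:basis} are nonnegative combinations of square roots of falling factorials in the multiplicities of the parts. They do not decrease when a part $1$ is added to both partitions. Hence $\nu_m\leq\nu_r$ for $m\leq r$. For $m>r$ we use the bound $\nu_m\leq e^{2\sqrt{Km}}$ of lemma (\ref{normlemma}).

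We may assume that $r$ is large. Let $M$ be a constant to be chosen, and set
\[
\bar m=r-M\sqrt r\log r,\qquad K'=\sum_{n\leq\sqrt r}\frac{B_n^2}{n^2}=K-O(r^{-1/2}),\qquad \phi_n=\sqrt{\frac{\bar m}{K'}}\,\frac{B_n}{n}.
\]
Consider the vector $\phi=\exp(\sum_{n\leq\sqrt r}\phi_np_n/n)$ in the completion of $\CF$. It satisfies $\alpha_n\phi=\phi_n\phi$ for $n\leq\sqrt r$, and $\alpha_n\phi=0$ otherwise. Therefore
\[
\frac{\la\phi,V_0\phi\ra}{\|\phi\|^2}=\int_{-\pi}^{\pi}\exp\Big(2\sum_{n\leq\sqrt r}\frac{B_n\phi_n}{n}\cos n\theta\Big)\frac{d\theta}{2\pi}.
\]
For $|\theta|\leq1/r$ the exponent is $2\sqrt{K'\bar m}-O(1)$. So for large $r$
\be\label{eq:coherent}
\la\phi,V_0\phi\ra/\|\phi\|^2\geq r^{-M\sqrt K-2}\,e^{2\sqrt{Kr}} .
\ee

The squared norms of the homogeneous parts of $\phi/\|\phi\|$ define a random degree $m$, and the left hand side of \eqref{eq:coherent} is at most $\IE\,\nu_m$. For $\beta=(\sqrt K+1)/\sqrt r$ we have
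\[
\log\IE\,e^{\beta m}=\sum_{n\leq\sqrt r}\frac{\phi_n^2}{n}(e^{\beta n}-1)\leq\beta\bar m+O\Big(\beta^2\sum_{n\leq\sqrt r}n\phi_n^2\Big)\leq\beta\bar m+C\log r,
\]
with $C$ independent of $M$. If $m>r$ then $2\sqrt{Km}\leq2\sqrt{Kr}+\beta(m-r)$. Hence the degrees $m>r$ contribute at most $r^{C-M(\sqrt K+1)}e^{2\sqrt{Kr}}$ to $\IE\,\nu_m$. For $M=C+3$ this is less than half of the right hand side of \eqref{eq:coherent}. The remaining degrees contribute at most $\nu_r$, and the lemma follows.

\hfill$\Box$

\begin{prop}\label{lowerprop}
We have $\log|\la\psi_0,c_r\ra|\leq-\frac23\sqrt K\,r^{3/2}+O(r\Lambda)$.
\end{prop}

{\it Proof.} The constant term of \eqref{eq:Whittaker} is $V_0(cf)=c\,(V_0+V_1)f$. Hence
\[
V_0^r\,c=c\,f,\qquad f=(V_0+V_1)^r1 .
\]
The $j$-th factor $V_0+V_1$ acts between vectors of degree at most $j$. By lemma (\ref{normlemma}),
\[
\|f\|\leq\prod_{j=1}^r2e^{2\sqrt{Kj}}\leq\exp\Big(\frac43\sqrt K\,r^{3/2}+O(r)\Big).
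\]
In degrees at most $r$ the coefficients of $c$ are bounded by $e^{O(r\Lambda)}$, because $|B_n|\geq2b\eta$. It follows that
\[
\nu_r^{\,r}\,|\la\psi_0,c_r\ra|=|\la\psi_0,V_0^rc_r\ra|\leq\exp\Big(\frac43\sqrt K\,r^{3/2}+O(r\Lambda)\Big).
\]
Now apply lemma (\ref{PFlemma}).

\hfill$\Box$

\subsection{Summing over vacua}
\

{\it Proof of Theorem (\ref{vacuathm}).}
The statements about $H$ follow from proposition (\ref{pantsprop}). In view of \eqref{eq:HS}, the same proposition gives
\[
e^{-O(r\Lambda)}\,\|c_r\|^{-1}\leq|S_1(\psi)|\leq e^{O(r\Lambda)}\,\|c_r^{-1}\| .
\]
The bounds for $S_1$ in $(i)$ follow from $\|c_r\|\leq e^{O(r\Lambda)}$ and proposition (\ref{upperprop}). Proposition (\ref{lowerprop}) shows that $\psi_0$ attains the upper bound. The substitution $b\mapsto b^{-1}$ fixes $\psi_0$ and gives the corresponding statements for $S_2$.

Finally, multiplication by $c_r\ast\tilde c_r$ is a symmetric operator which depends continuously on $b>0$. It is invertible for every $b$, and at $b=1$ it is the square of a symmetric operator. Hence it is positive definite for every $b$. Its eigenvalues are $(S_1(\psi)S_2(\psi))^{-1}$.

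\hfill$\Box$

{\it Proof of Theorem (\ref{mainthm}).}
The sum \eqref{eq:vacuasum} has at most $2^r$ terms, so $(i)$ follows from theorem (\ref{vacuathm}.$i$). If $k_1+k_2$ is even, every term is positive, since $S_1(\psi)$ and $S_2(\psi)$ have the same sign. The sum is then at least the term of $\psi_0$, and $(ii)$ follows from theorem (\ref{vacuathm}.$ii$).

\hfill$\Box$

\section{Applications}\label{applsect}

\subsection{Comparison with the Benini-Hristov-Zaffaroni formula}
The twisted index of $N$ M2-branes depends on four integer fluxes $k_a$ with sum $2g-2$, and on four angles $\Delta_a>0$ with sum $2\pi$. The formula of \cite{BHZ,BZ,HM} for the logarithm of its absolute value at large $N$ is
\be\label{eq:BHZ}
\frac{N^{3/2}}{3}\sqrt{2\Delta_1\Delta_2\Delta_3\Delta_4}\ \sum_{a=1}^4\frac{k_a}{\Delta_a}.
\ee
In the notation of \cite{HM}, where $g=0$, one has $k_a=-{\mathfrak n}_a$. In the ADHM description $\Delta_1,\Delta_2$ rotate the two Higgs fields, and $\Delta_3-\Delta_4$ is conjugate to the degree of the ADHM sheaf. The passage from K-theory to cohomology is the limit
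\[
\Delta_1=\hbar t_1,\qquad\Delta_2=\hbar t_2,\qquad\Delta_3\to u,\qquad\Delta_4\to2\pi-u,\qquad\hbar\to0 .
\]
In this limit the terms $a=3,4$ of \eqref{eq:BHZ} vanish, and the terms $a=1,2$ tend to $k_a\sigma_a(u)N^{3/2}$. Thus \eqref{eq:main} agrees with \eqref{eq:BHZ}. Theorem (\ref{vacuathm}) confirms each of the two surviving terms separately, and shows that no vacuum exceeds it.

\subsection{Growth of the ADHM invariants}
\

{\it Proof of Corollary (\ref{coeffcor}).}
A torus fixed stable pair is supported on a monomial thickening of $X$, whose Euler characteristic is $O(r^2)$. So there is an integer $n_0\leq0$ with $n_0=O(r^2)$ such that $G(q)=q^{-n_0}Z_r(q)$ is a power series. By \cite{Sch}, the finite poles of the rational function $G$ satisfy $(-q)^n=1$ for some $1\leq n\leq r$. Hence on the unit disc $\log|G|$ is at most the Poisson integral of its boundary values.

Set $\Sigma_r=\sigma(\pi)r^{3/2}$. By theorem (\ref{mainthm}.$i$) the boundary values are at most $\Sigma_r+O(r\Lambda)$. At radius $1-h$ the Poisson kernel is at most $2/h$, and $\eta^{-1/2}\leq\sum_{n\leq r}|\sin(nu/2)|^{-1/2}$ has integral $O(r)$. By Jensen's inequality the Poisson integral of $\Lambda$ is $O(\log(r/h))$. Cauchy's estimate with $h=(n-n_0+2)^{-1}$ gives
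\be\label{eq:coeffbound}
\log|P_{n,r}|\leq\Sigma_r+O\big(r\log(r(n-n_0+2))\big).
\ee
This is the required upper bound.

The boundary estimate also shows that each finite pole of $G$ has order $O(r)$. By \eqref{eq:GWPT} and reflection in the unit circle, the order at infinity is $O(r^2)$. Thus $G$ has degree $O(r^3)$. For large $r$ we can therefore choose $u\in[\pi,\pi+1/r]$ such that $\eta\geq r^{-3}$ and $-e^{\ii u}$ is at distance at least $r^{-5}$ from all zeros and poles of $G$. Moving radially to $q=-(1-r^{-8})e^{\ii u}$ then changes $\log|G|$ by $O(1)$. Theorem (\ref{mainthm}.$ii$) gives
\[
\log|G(q)|\geq\Sigma_r-O(r\log r).
\]
By \eqref{eq:coeffbound} the terms with $n>r^{10}$ contribute at most $e^{-r^2/2}$ to $G(q)$. One of the remaining $O(r^{10})$ coefficients must satisfy the required lower bound.

\hfill$\Box$

\appendix
\section{An Energy Estimate}

This appendix proves the inequality used in proposition (\ref{upperprop}). The quantities $K$ and $U$ are defined in \eqref{eq:K} and \eqref{eq:U}.

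\begin{lemm}\label{energylemma}
Let $W(x)=\sum_jx_j+\sum_{j<l}U(x_l-x_j)$. Then, uniformly in $u$,
\[
\int_{[0,\infty)^r}e^{-W(x)}dx\leq\exp\Big(-\frac43\sqrt K\,r^{3/2}+O(r\log r)\Big).
\]
\end{lemm}

{\it Proof.} Let $U_r,K_r$ be the partial sums of $U,K$ over $n\leq r$. Then $U\geq U_r$, $U_r(0)=O(\log r)$, $\int_\IR U_r=2K_r$ and $\sqrt K-\sqrt{K_r}=O(r^{-1/2})$. Set $\mu=2\sqrt{K_rr}$ and $L=\log r$. It suffices to prove
\be\label{eq:energy}
W(x)\geq\frac23\,\mu r+\sum_j(x_j-\mu)_+-O(rL),
\ee
since $\int_0^\infty e^{-(x-\mu)_+}dx=\mu+1$. This is clear if $\mu\leq L$, so assume $\mu>L$.

Let $\rho(x)=(\mu-x)/(2K_r)$ on $[-L,\mu]$, and $\rho=0$ elsewhere. The kernel $U_r$ is positive definite, being a nonnegative combination of the kernels $e^{-n|x|}$. Apply this to the measure $\sum_j\delta_{x_j}-\rho\,dx$. Denoting convolution by $\star$, we get
\[
\sum_{j<l}U_r(x_l-x_j)\geq\sum_j(U_r\star\rho)(x_j)-\frac12\int(U_r\star\rho)\,\rho-\frac r2\,U_r(0).
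\]
The function $(\mu-x)_+$ is convex, and $U_r/(2K_r)$ is an even probability density. Moreover $U_r(z)\leq K_re^{-z}$ for $z\geq1$. Hence for $x\geq0$
\[
(U_r\star\rho)(x)\geq(\mu-x)_+-\frac12\int_L^\infty e^{-z}(\mu+z)\,dz=(\mu-x)_+-O(1).
\]
By Young's inequality,
\[
\frac12\int(U_r\star\rho)\,\rho\leq K_r\int\rho^2=\frac{r(\mu+L)^3}{3\mu^2}\leq\frac{r(\mu+7L)}{3}.
\]
Inequality \eqref{eq:energy} now follows from $x+(\mu-x)_+=\mu+(x-\mu)_+$.

\hfill$\Box$

\end{document}
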